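# A first-variation proof of the Yu–Zhu projective flatness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Zhu proved that a Finsler metric $F=\alpha\,\phi(b^2,\beta/\alpha)$ is locally projectively flat if $\alpha$ is locally projectively flat, $\beta$ is closed and conformal, and $\phi_{22}=2(\phi_1-s\phi_{12})$. We prove this in a few lines from the variational definition of a geodesic. Under a normal variation of an $\alpha$-geodesic, $\alpha$ is stationary at every point of the curve, and the equation for $\phi$ turns the variation of $F$ into a total derivative. We also give a self-contained proof of Yu and Zhu's application to metrics of Bryant type, including strong convexity.

## 1. The theorems and their known proofs

Let $\alpha$ be the norm of a Riemannian metric $\langle\ ,\ \rangle$ on a manifold $M$ of dimension $n\ge2$, and let $\nabla$ be its Levi-Civita connection. Let $\beta=\langle X,\cdot\rangle$ be a 1-form, and put $b^2=\langle X,X\rangle$. We consider Finsler metrics
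$$
F=\alpha\,\phi(b^2,s),\qquad s=\beta/\alpha,
$$
with $\phi$ smooth. Subscripts $1$ and $2$ denote derivatives with respect to $b^2$ and $s$.

The form $\beta$ is closed when the skew part of $\nabla X$ vanishes. It is conformal when the symmetric part is pointwise a multiple of the identity. So $\beta$ is closed and conformal exactly when, for some function $c$ on $M$,
$$
\nabla_vX=c\,v\qquad\text{for all }v\in TM. \tag{1}
$$

A metric is *locally projectively flat* if near each point there are coordinates in which its geodesics are straight lines.

**Theorem A.** *Let $F=\alpha\phi(b^2,\beta/\alpha)$ be a Finsler metric such that $\beta$ is closed and conformal with respect to $\alpha$, and*
$$
\phi_{22}=2(\phi_1-s\phi_{12}). \tag{2}
$$
*Then $F$ and $\alpha$ have the same geodesics, up to orientation-preserving reparametrization. In particular, if $\alpha$ is locally projectively flat, then so is $F$, in the same coordinates.*

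The last sentence is the main theorem of Yu and Zhu [1, Theorem 1.2]. Their other principal result [1, Theorem 1.1] is the following family of examples, which includes some of Bryant's metrics. A dot denotes the Euclidean inner product, and complex square roots are principal.

**Theorem B.** *Let $\mu,\lambda\in\mathbb R$, $a\in\mathbb R^n$ and $|p|\le\pi/2$. On $U=\{x\in\mathbb R^n:1+\mu|x|^2>0\}$ put $\varrho=\sqrt{1+\mu|x|^2}$ and*
$$
\alpha=\frac{\sqrt{\varrho^2|y|^2-\mu(x\cdot y)^2}}{\varrho^2},\qquad
\beta=\frac{\lambda\,x\cdot y+\varrho^2\,a\cdot y-\mu(a\cdot x)(x\cdot y)}{\varrho^3}.
$$
*Then*
$$
F=\operatorname{Re}\frac{\sqrt{(e^{ip}+b^2)\alpha^2-\beta^2}-i\beta}{e^{ip}+b^2}
$$
*is a Finsler metric on $U$ whose geodesics are straight lines.*

### Known proofs

We know of two approaches in the literature.

*The spray formula.* Yu and Zhu [1] write down the fundamental tensor of $F$ and its inverse. They then derive the spray coefficients for arbitrary $\alpha$, $\beta$ and $\phi$, building on the known formula for the case $\phi=\phi(s)$. Finally they substitute (1) and (2). The same formula is used in their sequel [2], and in Li and Shen's classification of projectively flat metrics of this form with $\alpha$ projectively flat [3].

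*Hamel's equation.* For $\alpha=|y|$ and $\beta=x\cdot y$, there is a shorter proof through the Hamel–Rapcsák criterion $F_{x^ky^l}y^k=F_{x^l}$. It appears in Zhou [4, Theorem 4.2], and in a compact recent form in Solórzano, León and Lujerio [5, §4]. One computes the mixed second derivatives of $F$ and collects the coefficients of $x^l$ and $y^l$. This gives two scalar equations, one of which follows from the other by homogeneity. The computation can be carried out covariantly to yield Theorem A, and we regard that as the simplest previously available route.

### What is new

The contribution is the proof of Theorem A in §2. The statements are known: even the version for arbitrary $\alpha$ can be read off from the spray formula of [1].

The proof uses no formula for the fundamental tensor or the spray, no Hamel–Rapcsák criterion, and no coordinates. It also removes part of the Hamel computation. That computation differentiates the momentum
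$$
F_y=(\phi-s\phi_2)\,\alpha_y+\phi_2\,\beta_y
$$
along geodesics. In our proof the first summand never appears, so neither its derivative nor the second scalar equation is needed. We differentiate $F$ once, in a direction in which $\alpha$ is stationary.

Normal variations are a classical device. So is discarding a total derivative, which is how one sees that a Randers metric $\alpha+\beta$ with $d\beta=0$ has the geodesics of $\alpha$. To our knowledge they have not been used to prove this theorem before.

## 2. Proof of Theorem A

Up to orientation-preserving reparametrization, the geodesics of a Finsler metric are the regular curves that are critical for length under variations with fixed endpoints. Exactly one geodesic leaves each point in each direction [6]. We need nothing else from Finsler geometry.

The first variation of length is linear in the variation field. It vanishes on fields tangent to the curve, because these come from reparametrizations. It is therefore enough to test fields that are $\alpha$-orthogonal to the curve.

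**Proof.** Let $\gamma$ be an $\alpha$-geodesic segment with $\alpha$-unit velocity $T$. A prime denotes the covariant derivative along $\gamma$. On $\gamma$ we have $s=\langle X,T\rangle$, so (1) gives $(b^2)'=2cs$ and $s'=c$. By (2),
$$
(\phi_2)'=c\,(2s\phi_{12}+\phi_{22})=2c\,\phi_1. \tag{3}
$$

Take a variation of $\gamma$ with fixed endpoints and variation field $V\perp T$, and put $w=\langle X,V\rangle$. Let $\delta$ denote the derivative with respect to the variation parameter at $0$. The covariant variation of the velocity is $V'$. Using $T'=0$ and (1), we get
$$
\delta\alpha=\langle V',T\rangle=\langle V,T\rangle'=0,\qquad
\delta\beta=c\langle V,T\rangle+\langle X,V'\rangle=w',\qquad
\delta(b^2)=2cw .
$$
Since $\alpha=1$ on $\gamma$ and $\delta\alpha=0$, the chain rule and (3) give
$$
\delta F=2c\,\phi_1\,w+\phi_2\,w'=(\phi_2\,w)'. \tag{4}
$$
This integrates to zero, because $w$ vanishes at the endpoints.

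Thus every $\alpha$-geodesic is an $F$-geodesic. There is an $\alpha$-geodesic through every point in every direction, so by uniqueness these are all the $F$-geodesics. $\blacksquare$

## 3. Proof of Theorem B

We check the hypotheses of Theorem A.

### Step 1. The geodesics of $\alpha$ are straight, and $\beta$ satisfies (1)

If $\mu=0$, then $\alpha$ is Euclidean and $X=\lambda x+a$, so both claims are clear.

For $\mu\neq0$ we use the classical central projection. Give $\mathbb R\times\mathbb R^n$ the quadratic form $Q(\xi_0,\xi)=\xi_0^2/\mu+|\xi|^2$, and write $Q(\cdot,\cdot)$ for its bilinear form. The map
$$
P(x)=(1,x)/\varrho
$$
is a diffeomorphism from $U$ onto $\Sigma=\{Q=1/\mu,\ \xi_0>0\}$, with inverse $x=\xi/\xi_0$.

Differentiating $\varrho P=(1,x)$ in the direction $y$ gives $\varrho\,dP+P\,d\varrho=(0,y)$. Here $Q(P,dP)=0$ and $d\varrho=\mu\,x\cdot y/\varrho$. Hence
$$
\varrho^2Q(dP)+\frac{\mu(x\cdot y)^2}{\varrho^2}=|y|^2,\qquad\text{that is,}\qquad Q(dP)=\alpha^2.
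$$
So $\alpha$ is the metric induced on $\Sigma$.

Along a unit-speed geodesic, $P''$ is normal to $\Sigma$, hence a multiple of $P$. Differentiating $Q(P,P')=0$ gives $Q(P,P'')=-1$, and therefore
$$
P''=-\mu P .
$$
It follows that $P$ stays in a plane through the origin, so $x$ stays on a straight line.

Next, $\beta=dh$, where
$$
h=\frac{a\cdot x-\lambda/\mu}{\varrho}.
$$
The function $h$ is linear in $P$, so $h''=-\mu h$ along every unit-speed geodesic. This says that $\operatorname{Hess}h=-\mu h\,\langle\ ,\ \rangle$, which is (1) with $c=-\mu h$.

### Step 2. The function $\phi$ is positive and satisfies (2)

Put $u=b^2-s^2\ge0$ and $R=\sqrt{e^{ip}+u}$. The radicand is nonzero and has nonnegative real part, so $R$ is smooth and $\operatorname{Re}R>0$. Since $(R+is)(R-is)=e^{ip}+b^2$, we have, as in [1], $F=\alpha\phi$ with
$$
\phi=\operatorname{Re}\Phi,\qquad \Phi=\frac1{R+is}.
$$
In particular $\phi=\operatorname{Re}R/|R+is|^2>0$.

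From $R_2=-s/R$ we obtain $\Phi_2=-i\Phi/R$, and then
$$
\Phi-s\Phi_2=\frac1R,\qquad
\Phi_{22}=-\frac{\Phi}{R^2}-\frac{is\Phi}{R^3}=-\frac1{R^3}. \tag{5}
$$
Differentiate the first identity with respect to $b^2$, using $R_1=1/(2R)$. This gives
$$
2(\Phi_1-s\Phi_{12})=-R^{-3}=\Phi_{22}.
$$
Taking real parts gives (2).

### Step 3. $F$ is strongly convex

We use the standard test on the Hessian $F_{yy}$ in a fixed tangent space (compare [5, §4]). The fundamental tensor is
$$
g_y(v,v)=F\,F_{yy}(v,v)+F_y(v)^2 .
$$
Homogeneity gives $F_{yy}(y,\cdot)=0$ and $F_y(y)=F>0$. So it suffices to prove $F_{yy}(v,v)>0$ for $\alpha$-orthonormal $y$ and $v$.

Put $s=\beta(y)$ and $q=\beta(v)^2$. Bessel's inequality gives $0\le q\le b^2-s^2=u$. At the vector $y+\varepsilon v$,
$$
\alpha=1+\tfrac12\varepsilon^2+O(\varepsilon^3),\qquad
\beta/\alpha=s+\varepsilon\beta(v)-\tfrac12s\varepsilon^2+O(\varepsilon^3).
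$$
Expanding $F$ to second order and using (5), we find
$$
F_{yy}(v,v)=\phi-s\phi_2+q\,\phi_{22}
=\operatorname{Re}\frac{e^{ip}+u-q}{R^3}.
$$

This is positive for $p=0$ and is even in $p$, so assume $0<p\le\pi/2$. Let $\theta=\arg(e^{ip}+u)$ and $\eta=\arg(e^{ip}+u-q)$. Since $0\le u-q\le u$, we have $0<\theta\le\eta\le p$. The last fraction is nonzero and has argument $\eta-\frac32\theta$, where
$$
-\frac\pi4\le-\frac\theta2\le\eta-\frac32\theta<p\le\frac\pi2 .
$$
Its real part is therefore positive.

Thus $F$ is a Finsler metric. By Steps 1 and 2 and Theorem A, its geodesics are straight lines. $\blacksquare$

## 4. Two by-products

The same argument recovers two further known facts. Neither is used above.

**The converse** (compare [2, §1]). Assume (1) but not (2), and put $E=\phi_{22}-2(\phi_1-s\phi_{12})$. Then *$F$ and $\alpha$ have the same geodesics if and only if $c\,E(b^2,\beta/\alpha)=0$ on $TM\setminus0$.*

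Indeed, (3) becomes $(\phi_2)'=2c\phi_1+cE$, so (4) becomes
$$
\delta F=(\phi_2w)'-cEw .
$$
This proves sufficiency. For necessity, take $V=f\,(X-sT)$, where $f$ is any smooth function vanishing at the endpoints. Then $w=f\,(b^2-s^2)$. If all $\alpha$-geodesics are critical for $F$-length, it follows that $cE\,(b^2-s^2)=0$ on the $\alpha$-unit sphere bundle.

On the open set $\{c\ne0\}$, the zeros of $X$ are isolated by (1). Since $n\ge2$, the unit vectors with $s^2<b^2$ are therefore dense over this set. By continuity, $cE=0$ everywhere.

**The spray** (computed in [1, §4]). Use the convention that constant-speed $F$-geodesics satisfy $\ddot x^i+2G^i(x,\dot x)=0$. In any other orientation-preserving parametrization they satisfy
$$
\ddot x^i+2G^i(x,\dot x)=\Big(\frac{d}{dt}\log F(x,\dot x)\Big)\dot x^i .
$$
Under the hypotheses of Theorem A, this applies to a unit-speed $\alpha$-geodesic. Along such a curve, $\ddot x^i=-2G^i_\alpha$ and $dF/dt=c\,(2s\phi_1+\phi_2)$. By homogeneity,
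$$
G^i=G^i_\alpha+c\,\alpha\,\frac{\phi_2+2s\phi_1}{2\phi}\,y^i .
$$
So the formula from which Yu and Zhu deduce their theorem follows from it, with no matrix inversion.

## References

[1] C. Yu and H. Zhu, *On a new class of Finsler metrics*, Differential Geom. Appl. **29** (2011), 244–254. arXiv:1209.0857.

[2] C. Yu and H. Zhu, *Projectively flat general $(\alpha,\beta)$-metrics with constant flag curvature*, J. Math. Anal. Appl. **429** (2015), 1222–1239. arXiv:1502.01395.

[3] B. Li and Z. Shen, *On a class of locally projectively flat Finsler metrics*, Internat. J. Math. **27** (2016), 1650052. arXiv:1510.06303.

[4] L. Zhou, *Spherically symmetric Finsler metrics in $R^n$*, arXiv:1006.3889 (2010).

[5] N. Solórzano, V. León and D. Lujerio, *Projective flatness of cylindrically symmetric Finsler metrics*, arXiv:2611.08747 (2026).

[6] D. Bao, S.-S. Chern and Z. Shen, *An Introduction to Riemann–Finsler Geometry*, Graduate Texts in Mathematics 200, Springer, 2000, Chapter 5.
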